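\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{On sparse sum-free sets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the sparse Cameron--Erd\H{o}s problem in groups of prime order, with the sharp constant in the exponent. For $\sqrt p\ll m\ll p$, we prove that the number of sum-free subsets of $\Z_p$ of size $m$ is
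$p\binom{\lfloor (p+1)/3\rfloor}{m}e^{(\kappa+o(1))p/(3m)}$.
Here $\kappa=(\rho*\rho*\rho)(0)$, where $\rho$ is the unique distribution function on $\R$ satisfying $\log\rho(x)=-\frac32(\rho*\rho)(-x)$. As an application we find the limit shape of a typical such set: after a dilation, its density near each end of the middle third of $\Z_p$ follows the curve $\rho$, at scale $(p/3m)^2$. In particular, almost none of these sets lie in a sum-free set of maximum size.
\end{abstract}
\maketitle

\section{Introduction}

\noindent A conjecture of Cameron and Erd\H{o}s from 1990 \cite{CE}, proved by Green \cite{GreenCE} and by Sapozhenko \cite{Sap03}, asserts that $\{1,\dots,k\}$ has $O(2^{k/2})$ sum-free subsets. (A set is \emph{sum-free} if it contains no $x,y,z$, distinct or not, with $x+y=z$.) The same counting problem has been studied in the group $\Z_p$ of residues modulo a prime $p$. After work of Lev and Schoen \cite{LS}, Green and Ruzsa \cite{GR} obtained the estimate $2^{p/3+o(p)}$, and Sapozhenko \cite{Sap09} showed that the order of magnitude is $p\,2^{p/3}$. The basic examples are the dilates of subsets of the \emph{middle third}
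\[
I=\{a,a+1,\dots,p-a\},\qquad a=\lceil p/3\rceil .
\]
This is a sum-free set of maximum size, namely $n=\lfloor (p+1)/3\rfloor$.

These counts are dominated by sets of positive density. The \emph{sparse} problem, which asks for the number of sum-free sets of a given size $m$, was taken up by Alon, Balogh, Morris and Samotij in two papers. In \cite{ABMS2} they showed that $\{1,\dots,k\}$ has $2^{\Theta(k/m)}\binom{\lceil k/2\rceil}{m}$ sum-free $m$-subsets for $m\geq\sqrt k$. In \cite{ABMS1} they treated abelian groups $G$ whose order is divisible by a fixed prime congruent to $2$ modulo $3$. There, for $m\geq C\sqrt{|G|\log|G|}$, almost every sum-free $m$-set lies in a sum-free set of maximum size.

Groups of large prime order are not covered by these results. Let $\SF(p,m)$ be the family of sum-free $m$-subsets of $\Z_p$. For $m\gg \sqrt p$, the general theorem of \cite{ABMS1} (recalled as Theorem \ref{thm:ABMS} below) determines $|\SF(p,m)|$ only up to a factor $e^{o(m)}$. The difficulty, noticed in a related problem in \cite{BMS}, is that a sparse sum-free set can spill over the ends of $I$ at little cost. We determine the effect of this in terms of the equation
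\begin{equation}\label{eq:profile}
\rho(x)=\exp\Big(-\frac32\int_\R\rho(u)\,\rho(-x-u)\,du\Big),\qquad x\in\R .
\end{equation}

\begin{theorem}\label{thm:count}
Equation \eqref{eq:profile} has exactly one solution $\rho$ among probability distribution functions, and $\kappa=(\rho*\rho*\rho)(0)$ satisfies $1<\kappa\leq 16/9$. If $p\to\infty$ through primes, $m/\sqrt p\to\infty$ and $m/p\to0$, then
\[
|\SF(p,m)|=p\binom nm\exp\Big((\kappa+o(1))\frac{p}{3m}\Big).
\]
\end{theorem}

\noindent The range of $m$ is the natural one. For $m$ of order $\sqrt p$ the correction $p/m$ becomes comparable to $m$, and for $m$ of order $p$ it is bounded. We keep to this range throughout the paper, and we put
\[
K=\frac{n-m}{m}=(1+o(1))\frac{p}{3m},\qquad N=K^2 .
\]
Thus $K\to\infty$, $K=o(m)$ and $N=o(p)$.

Our application concerns the shape of a typical member of $\SF(p,m)$. We write $d(x)$ for the distance from $x\in\Z_p$ to $I$, and for real $\alpha<\beta$ we set
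\[
Q(\alpha,\beta)=\{a+u:\ u\in\Z,\ \alpha N\leq u<\beta N\}\subset\Z_p .
\]

\begin{theorem}\label{thm:shape}
There is an absolute constant $R_0$ with the following property. Fix $\alpha<\beta$ and $\varepsilon>0$. For all but $o(|\SF(p,m)|)$ sets $A\in\SF(p,m)$, any dilate $A'$ of $A$ with the fewest elements outside $I$ satisfies the following.
\begin{enumerate}[(i)]
\item Each of the numbers $|A'\cap Q(\alpha,\beta)|$ and $|A'\cap(-Q(\alpha,\beta))|$ is within $\varepsilon K$ of $K\int_\alpha^\beta\rho$.
\item For every $t\geq R_0$, at most $R_0K/t$ elements $x\in A'$ have $d(x)>tN$.
\end{enumerate}
\end{theorem}

\noindent It follows that the structure theorem of \cite{ABMS1} fails in $\Z_p$ in the whole of our range; see Corollary \ref{cor:outside}.

Near the ends of $I$, a typical set is in the \emph{critical regime}: a new element would create a bounded expected number of solutions of $x+y=z$. Variational formulas for independent sets of hypergraphs in this regime are due to Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS1,JPPS2}. Proposition \ref{prop:MF} below is a formula of this kind, which we prove directly in the weighted form that we need. The main new steps are the localization of the count to the critical window (Proposition \ref{prop:tail}) and the solution of the resulting variational problem. That problem is not concave, but it becomes concave when written in terms of level sets.

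\section{Proof of the counting theorem}\label{sec:count}

\noindent We solve \eqref{eq:profile} in Subsection \ref{sub:profile} and prove the variational formula in Subsection \ref{sub:MF}. In Subsection \ref{sub:window} we combine the two to count sum-free sets lying within distance $O(N)$ of $I$. Subsection \ref{sub:tail} shows that the remaining sets do not change the estimate.

We put $\lambda=1/K$ and $q=m/n=\lambda/(1+\lambda)$. The \emph{weight} of a family $\mc G$ of sets is $\wt(\mc G)=\sum_{B\in\mc G}\lambda^{|B|}$. A \emph{Schur triple} consists of three elements, one of which is the sum of the other two. We write $x^+$ and $x^-$ for the positive and negative parts of a real number $x$.

\subsection{On the profile equation}\label{sub:profile}
Let $L(t)=\log(1/t)$, and let $\mc Y$ be the set of measurable functions $y:(0,1)\to\R$ with $\int|y|L<\infty$. For $y\in\mc Y$ define
\[
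F(y)=2\int_0^1yL-\frac12\int_{(0,1)^3}\big((y(t_1)+y(t_2)+y(t_3))^+\big)^2 .
\]
Call a non-negative $\omega\in L^2((0,1)^3)$ \emph{admissible} if each of its three one-dimensional marginals equals $\frac23L$. For such $\omega$ put
\[
\mc E_\omega(s)=\int\Big(\tfrac12(s^+-\omega)^2+\omega s^-\Big)\ \geq 0 .
\]
If $s=y_1(t_1)+y_2(t_2)+y_3(t_3)$ with $y_i\in\mc Y$, then completing the square gives
\begin{equation}\label{eq:dual}
\frac23\sum_{i=1}^3\int y_iL-\frac12\int(s^+)^2=\frac12\int\omega^2-\mc E_\omega(s).
\end{equation}

\begin{proposition}\label{prop:profile}
\begin{enumerate}[(i)]
\item Equation \eqref{eq:profile} has a unique solution $\rho$ among distribution functions, and $\rho$ is a homeomorphism from $\R$ onto $(0,1)$. The function $y=-\rho^{-1}$ maximizes $F$, the function $\omega=(y(t_1)+y(t_2)+y(t_3))^+$ is admissible, and $F(y)=\frac12\int\omega^2=\kappa\in(1,16/9]$.
\item For $y_+,y_-\in\mc Y$ put $s_\pm=y_\pm(t_1)+y_\pm(t_2)+y_\mp(t_3)$. If $\mc E_\omega(s_+)+\mc E_\omega(s_-)\to0$ along a sequence of such pairs, then $y_+$ and $y_-$ tend to $y$ in measure.
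\end{enumerate}
\end{proposition}

\begin{proof}
The function $\omega_0=\frac23L(t_1)L(t_2)L(t_3)$ is admissible, so $F\leq\frac12\int\omega_0^2=\frac{16}9$ by \eqref{eq:dual}. On the other hand $F(c(L-1))=2c-\frac{39}{2}e^{-3}c^2$ for $c>0$, so $\sup F\geq 2e^3/39>1$.

Take a maximizing sequence. Decreasing rearrangement does not decrease $F$, so we may assume that its terms are non-increasing. By \eqref{eq:dual}, $\mc E_{\omega_0}(s)$ is bounded along the sequence, where $s=y(t_1)+y(t_2)+y(t_3)$. Hence $\int\omega_0|s|$ is bounded. Under the probability measure $\frac32\omega_0\,dt$ the three terms of $s$ are independent and identically distributed, so
\[
\int|y|L\leq\tfrac13|\E s|+\E|s-\E s|
\]
is bounded too. By Helly's theorem a subsequence converges pointwise. By Fatou's lemma, applied to $\int|y|L$ and to $\mc E_{\omega_0}$, the limit $y$ lies in $\mc Y$ and maximizes $F$. Since $s^+\in L^2$, we have $y^+\in L^2$.

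Let $\Psi(x)=\iint(x+y(t_2)+y(t_3))^+dt_2\,dt_3$. Varying $y$ by bounded functions gives $\Psi(y(t))=\frac23L(t)$ almost everywhere, which says that $\omega=s^+$ is admissible. In particular $y$ is unbounded above, so $\Psi$ is an increasing homeomorphism from $\R$ onto $(0,\infty)$. Hence $y=\Psi^{-1}(\frac23L)$ is a decreasing homeomorphism from $(0,1)$ onto $\R$. The distribution function of $-y$ is $\rho(x)=\exp(-\frac32\Psi(-x))$. Since $\Psi=\rho*\rho$, this function solves \eqref{eq:profile}. Moreover $F(y)=\frac12\int\omega^2=(\rho*\rho*\rho)(0)$.

For (ii), let $\delta_\pm=y_\pm-y$. The hypothesis implies that $\delta_\pm(t_1)+\delta_\pm(t_2)+\delta_\mp(t_3)\to0$ in measure on $\{\omega>0\}$. Given $\varepsilon>0$, this set contains a box $(0,1-\varepsilon)\times(0,\varepsilon')^2$ with $0<\varepsilon'<1-\varepsilon$. By Fubini's theorem there are numbers $c_\pm$, depending on the term of the sequence, such that $\delta_\pm-c_\pm\to0$ in measure on $(0,1-\varepsilon)$. Restricting to $(0,\varepsilon')^3$ gives $2c_\pm+c_\mp\to0$. Therefore $c_\pm\to0$, which proves (ii).

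Finally, let $\tilde\rho$ be any distribution function solving \eqref{eq:profile}. Then $\tilde\rho*\tilde\rho$ is not identically infinite, so it is finite, and $\tilde\rho>0$ everywhere. As above, $\tilde\rho*\tilde\rho$ is then a homeomorphism onto $(0,\infty)$, and it grows linearly. Thus $\tilde y=-\tilde\rho^{-1}$ is defined on $(0,1)$, we have $\tilde y^+\in L^2$, and the corresponding function $\tilde\omega$ is admissible. From $\tilde\omega\,\tilde y(t_1)^-\leq(\tilde y(t_2)^++\tilde y(t_3)^+)^2$ we get $\tilde y\in\mc Y$. By \eqref{eq:dual} for $\tilde\omega$, the function $\tilde y$ maximizes $F$. Then \eqref{eq:dual} for $\omega$, together with (ii), shows that $\tilde y=y$.
\end{proof}

\subsection{On sum-free sets in the critical regime}\label{sub:MF}
For $V\subset\Z_M$, $\psi:V\to[-1,1]$ and $f:V\to[0,\infty)$, define
\[
Z_\psi=\sum_{B\subset V\text{ sum-free}}\ \prod_{v\in B}\lambda e^{\psi(v)},\qquad
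\Phi(f)=\lambda\sum_{v\in V}\big(f(v)-f(v)\log f(v)\big)-\frac{\lambda^3}{2}T(f).
\]
Here $T(f)=\sum_{x,z}f(x)f(z)f(x+z)$, and functions on $V$ are extended by zero.

\begin{proposition}\label{prop:MF}
Fix $C>0$. Let $M\leq CN$ be odd and let $V\subset\Z_M\setminus\{0\}$. Then, uniformly in $V$, $\psi$ and $f$, we have
\begin{align}
\log Z_\psi&\leq\max_{f:V\to[0,e]}\Big(\Phi(f)+\lambda\sum_v\psi(v)f(v)\Big)+o(K),\label{eq:MFup}\\
\log Z_0&\geq\Phi(f)-o(K)\qquad\text{for every }f:V\to[0,1].\label{eq:MFlow}
\end{align}
\end{proposition}

\noindent We shall use the commutative product
\[
(g\star h)(v)=\sum_xg(x)\big(h(v+x)+h(x-v)+h(v-x)\big)
\]
and the norm $\|h\|_\wedge=\max_r|\sum_xh(x)e^{2\pi irx/M}|$. We have $\sum f\,(f\star f)=3T(f)$. By Parseval's identity,
\begin{equation}\label{eq:tri}
\Big|\sum f\,(g\star h)\Big|\leq3\|f\|_2\|g\|_2\|h\|_\wedge,
\end{equation}
where $\|\cdot\|_2$ is taken with respect to counting measure. We write $H$ for Shannon entropy and $h_2$ for the binary entropy function.

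The upper bound uses two known devices: the chain rule in a random order, as in \cite{Rad}, and conditioning on a small part of the set, as in \cite{KS}.

\begin{proof}[Proof of \eqref{eq:MFup}]
Put $\lambda_v=\lambda e^{\psi(v)}$ and $\phi_v(x)=x+x\log(\lambda_v/x)$. Let $X$ be a random sum-free subset of $V$, chosen with probability proportional to $\prod_{v\in X}\lambda_v$. Then
\[
\log Z_\psi=H(X)+\E\sum_{v\in X}\log\lambda_v .
\]
Subsets of sum-free sets are sum-free. Hence, conditionally on $X\setminus\{v\}$, the event $v\in X$ has probability at most $\lambda_v$. In particular $\E|X|=O(K)$.

Fix $\varepsilon\in(0,1)$. Let $V_0$ be an $\varepsilon$-random subset of $V$, and give each $v\in V\setminus V_0$ a uniform time $\tau_v\in[0,1]$, all independently of each other and of $X$. Put $X'=X\setminus V_0$ and $X_t=\{v\in X':\tau_v\leq t\}$. Let $\mc F_t$ record $V_0$, $X\cap V_0$, the times up to $t$, and $X_t$. Define
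\[
\pi_t=\E\,[1_{X'\setminus X_t}\,|\,\mc F_t],\qquad\pi=\pi_0 .
\]
Then $0\leq\pi_t(v)\leq\lambda_v$. We apply the chain rule, revealing $V_0$ first and then the other points in order of time. Since $h_2(x)+x\log\lambda_v\leq\phi_v(x)\leq\lambda_v$, we obtain
\begin{equation}\label{eq:chain}
\log Z_\psi\leq O(\varepsilon K)+\int_0^1\frac{1}{1-t}\,\E\sum_v\phi_v(\pi_t(v))\,dt,
\end{equation}
and the integrand is at most $\sum_v\lambda_v=O(K)$.

If $B_t$ is a $t$-random subset of a fixed set $B$, then Hoeffding's inequality gives $\E\|1_{B_t}-t1_B\|_\wedge=O(\sqrt{|B|\log M})$. So $1_{X'}$ is within $o(K)$, in expected norm, of the $\mc F_0$-measurable function $(\varepsilon^{-1}-1)1_{X\cap V_0}$. By Jensen's inequality, $\E\|1_{X'}-\pi\|_\wedge=o(K)$. Using Hoeffding's and Jensen's inequalities once more, we get, uniformly in $t$,
\begin{equation}\label{eq:close}
\E\|1_{X_t}-t\pi\|_\wedge=o(K),\qquad\E\|\pi_t-(1-t)\pi\|_\wedge=o(K).
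\end{equation}

Let $D=\pi\star\pi=O(1)$, and let $U_t$ be the set of $v\in V$ outside $(X_t+X_t)\cup(X_t-X_t)$. Note that $X\subset U_t$. Define
\[
G_t=\pi\,1_{U_t}\,e^{t^2D/2},\qquad\Theta(t)=\E\sum_vG_t(v).
\]
Given $\mc F_t$, a point $x$ joins $X_t$ at rate $\pi_t(x)/(1-t)$. When it does, $v$ leaves $U_t$ if one of $v+x$, $x-v$, $v-x$ lies in $X_t$. For $v,x\in V$, those of these three points that lie in $V$ are distinct, and any two of them lie in $X$ with probability $O(\lambda^2)$. Inclusion--exclusion therefore gives
\[
\Theta'(t)\leq\E\sum_vG_t(v)\Big(tD(v)-\frac{(\pi_t\star1_{X_t})(v)}{1-t}\Big)+\frac{O(\lambda^4M^2)}{1-t}.
\]
The functions $G_t$, $\pi_t$ and $\pi$ have $\ell^2$ norm $O(1)$. By \eqref{eq:tri} and \eqref{eq:close}, the right side is $o(K)$ for $t\leq1-\varepsilon$. For such $t$ we thus have $\Theta(t)\leq\E\sum_v\pi(v)+o(K)$.

By concavity, $\phi_v(x)\leq x\log(\lambda_v/b)+b$ for all $b>0$. We take $b=\pi(v)e^{t^2D(v)/2}$, and note that $\pi_t(v)=0$ almost surely unless $\pi(v)>0$, $\tau_v>t$ and $v\in U_t$. This gives
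\[
\phi_v(\pi_t(v))\leq\pi_t(v)\Big(\log\frac{\lambda_v}{\pi(v)}-\frac{t^2D(v)}2\Big)+G_t(v)1_{\{\tau_v>t\}} .
\]
We have $\E[\pi_t(v)|\mc F_0]=(1-t)\pi(v)$. Moreover $G_t(v)$ does not depend on $\tau_v$: if $v\in X$ then $v\in U_t$ always, and otherwise $X_t$ does not depend on $\tau_v$. So for $t\leq1-\varepsilon$ the integrand in \eqref{eq:chain} is at most
\[
\E\Big(\sum_v\phi_v(\pi(v))-\frac{3t^2}2T(\pi)\Big)+o(K).
\]
Both terms in the expectation are $O(K)$. Integrating, we obtain
\[
\log Z_\psi\leq\E\Big(\sum_v\phi_v(\pi(v))-\tfrac12T(\pi)\Big)+O(\varepsilon K)+o(K).
\]
Now take $f=\pi/\lambda$ and let $\varepsilon\to0$.
\end{proof}

\noindent For the lower bound we analyse a greedy process by means of a branching process, in the manner of Spencer \cite{Spencer}.

\begin{proof}[Proof of \eqref{eq:MFlow}]
Put $\pi=\lambda f$, $D=\pi\star\pi$ and $b_t=\pi e^{t^2D/2}=O(\lambda)$. Independently, give each $v\in V$ a uniform time $\tau_v$, and make it a \emph{candidate} with probability $b_{\tau_v}(v)$. Go through the candidates in order of time, and accept each one if the accepted set stays sum-free. Call the result $X$. Let $P_t(v)$ be the probability, given $\tau_v=t$, that $v$ can be added at time $t$. We claim that, uniformly in $v$ and $t$,
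\begin{equation}\label{eq:greedy}
P_t(v)=e^{-t^2D(v)/2}+o(1).
\end{equation}

Consider the following branching process with root $(v,t)$. An individual $(x,s)$ has a Poisson process of pairs of children $(x',s'),(x'',s'')$. Here $s',s''<s$, the label $x''$ is one of $x+x'$, $x'-x$, $x-x'$, and the intensity on ordered pairs is $\frac12b_{s'}(x')b_{s''}(x'')\,ds'ds''$. Times decrease along the tree, so generation $k$ has expected size $O(1)^k/k!$. Say that an individual \emph{survives} if it has no pair of children that both survive. The survival probabilities satisfy
\[
P_s^\circ=\exp\big(-\tfrac12\,g_s\star g_s\big),\qquad g_s=\int_0^sb_uP_u^\circ\,du .
\]
By Gr\"onwall's lemma this equation has only one solution with values in $[0,1]$, and so $P_s^\circ=e^{-s^2D/2}$.

Given $\varepsilon>0$, choose $\ell$ so that the tree has at most $\ell$ individuals with probability at least $1-\varepsilon$. Call a tree \emph{generic} if the labels $x,x'$ of distinct individuals satisfy $x'\notin\{\pm x,\pm2x\}$, and the only Schur triples among the labels are those formed by a parent and a pair of its children. Each pair of children contributes one free label and a factor $O(\lambda^2)$ to the probability. Given a relation violating genericity, consider the last pair of children involved in it. Since $M$ is odd and $0\notin V$, the relation is impossible, or it determines the free label of that pair up to $O(1)$ choices, or it reduces to a relation $x'=\pm x$ between earlier individuals. Hence non-generic trees with at most $\ell$ individuals have total probability $O_\ell(\lambda^2)$.

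Fix a generic tree with at most $\ell$ individuals. In the greedy process, condition on its non-root labels being candidates with the prescribed times. Consider the event that, for each individual $(x,s)$, neither $2x$ nor $x/2$ is a candidate, and the only pairs of candidates earlier than $s$ forming a Schur triple with $x$ are its pairs of children. On this event, a label can be added at its time exactly when its individual survives.

The event can fail in two ways. The first is that one of $O_\ell(1)$ specified points is a candidate, which has probability $O_\ell(\lambda)$. The second is that one of $O_\ell(M)$ specified pairs of new points consists of early enough candidates. Each point lies in $O_\ell(1)$ of these pairs and, by genericity, only $O_\ell(1)$ pairs are associated with two individuals. Poisson approximation \cite{AGG} applies with error $O_\ell(M\lambda^3)=O_\ell(\lambda)$. It shows that the event has probability $e^{-\mu}+O_\ell(\lambda)$, where $\mu$ is the sum over the individuals of the total intensity of their pairs of children. The factor $e^{-\mu}$ is also the one appearing in the law of the branching process. Different trees give disjoint events, and integrating over the trees we get $|P_t(v)-P_t^\circ(v)|\leq\varepsilon+O_\ell(\lambda)$. This proves \eqref{eq:greedy}.

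By Gibbs' inequality and the chain rule,
\[
\log Z_0\geq H(X\,|\,\tau)+\E|X|\log\lambda=\sum_v\int_0^1P_t(v)\big(h_2(b_t(v))+b_t(v)\log\lambda\big)dt .
\]
For $b=O(\lambda)$ we have $h_2(b)+b\log\lambda=b+b\log(\lambda/b)+O(\lambda^2)$, and this is $O(\lambda)$. By \eqref{eq:greedy} the right side above equals
\[
\sum_v\int_0^1\pi(v)\Big(1+\log\frac{\lambda}{\pi(v)}-\frac{t^2D(v)}2\Big)dt+o(K)=\Phi(f)+o(K).\qedhere
\]
\end{proof}

\subsection{Sets close to the middle third}\label{sub:window}
Fix $W\geq1$, let $w=\lfloor WN\rfloor$, and define
\[
J=\{x\in\Z_p:d(x)\leq w\},\qquad V=\{\pm(a+u):-w\leq u<2w\}.
\]
Put $\sigma=p-3a\in\{-1,-2\}$. The solutions of $x+x'=z$ in $J$ are, up to a common change of sign,
\begin{equation}\label{eq:triples}
(a+u)+(a+u')=-(a+v),\qquad u+u'+v=\sigma,\quad u,u',v\geq-w .
\end{equation}
They all lie in $V$. So a subset of $J$ is sum-free exactly when its intersection with $V$ is, and $J\setminus V$ is a subset of $I$ of size $n-4w$. The description \eqref{eq:triples} does not change if $p$ is replaced by an integer $M\equiv p\pmod 6$ with $100w\leq M<100w+6$. Hence Proposition \ref{prop:MF} applies to $V$.

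\begin{proposition}\label{prop:window}
Fix $\alpha<\beta$ and $\varepsilon>0$, and write $Q=Q(\alpha,\beta)$ and $\varrho=\int_\alpha^\beta\rho$.
\begin{enumerate}[(i)]
\item There is $\eta_0>0$ such that, for all fixed $W>1+|\alpha|+|\beta|$ and $|\eta|\leq\eta_0$,
\[
\log\big((1+\lambda)^{-4w}Z_{\eta1_Q}\big)\leq(\kappa+\eta\varrho+|\eta|\varepsilon+o(1))K .
\]
\item For every sufficiently large fixed $W$, we have $\log\big((1+\lambda)^{-4w}Z_0\big)\geq(\kappa-\varepsilon-o(1))K$.
\end{enumerate}
\end{proposition}

\noindent The next lemma solves the variational problem. It is important that its constants do not depend on $W$.

\begin{lemma}\label{lem:stab}
Every $f:V\to[0,1]$ satisfies $\Phi(f)-4w\lambda\leq\kappa K+\lambda$. For all $\alpha<\beta$ and $\varepsilon>0$ there is $\delta>0$ such that, if $K>1/\delta$, $W>1+|\alpha|+|\beta|$ and $\Phi(f)-4w\lambda\geq(\kappa-\delta)K$, then
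\[
\Big|\lambda\sum_{v\in Q}f(v)-\varrho K\Big|\leq\varepsilon K .
\]
\end{lemma}

\begin{proof}
Define $f_\pm:\Z\to[0,1]$ by $f_\pm(u)=f(\pm(a+u))$ for $-w\leq u<2w$, with $f_\pm=0$ to the left of this range and $f_\pm=1$ to its right. For $t\in(0,1)$ let $B_\pm(t)=\{u:f_\pm(u)>t\}$, and put
\[
e_\pm(t)=|B_\pm(t)\cap\Z_{<0}|-|\Z_{\geq0}\setminus B_\pm(t)|,\qquad y_\pm(t)=\frac{e_\pm(t)-1/3}{N}.
\]
Since $x-x\log x=\int_0^xL$, we have
\begin{equation}\label{eq:layer}
\lambda\sum_V(f-f\log f)-4w\lambda=K\int(y_++y_-)L+\tfrac23\lambda .
\end{equation}
By \eqref{eq:triples}, $T(f)=T_++T_-$, where $T_\pm=\sum_{u+u'+v=\sigma}f_\pm(u)f_\pm(u')f_\mp(v)$.

Let $k\in\Z$. For large $h$, the sets $B_+(t_2)$ and $k-B_-(t_3)$ have respectively $h+1+e_+(t_2)$ and $k+h+1+e_-(t_3)$ elements in $[-h,h]$. So they have at least $k+1+e_+(t_2)+e_-(t_3)$ common elements. Taking $k=\sigma-u\geq-2-u$, we get
\[
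T_+\geq\int_0^1\sum_{u\in B_+(t)}G(u)\,dt,\qquad G(u)=\iint\big(e_+(t_2)+e_-(t_3)-1-u\big)^+dt_2\,dt_3 .
\]
The function $G$ is non-increasing, and the half-line $B^*(t)=\Z_{\geq-e_+(t)}$ satisfies $|B^*(t)\setminus B_+(t)|=|B_+(t)\setminus B^*(t)|$. Replacing $B_+(t)$ by $B^*(t)$ therefore lowers the integral by exactly
\[
S=\int_0^1\sum_{u\in B_+(t)\triangle B^*(t)}\big|G(u)-G(-e_+(t))\big|\,dt .
\]
With $s_\pm$ as in Proposition \ref{prop:profile}, summing over $B^*(t)$ gives
\[
T_+\geq S+\tfrac12N^2\int\big((s_+)^+\big)^2 .
\]
In the same way $T_-\geq\frac12N^2\int((s_-)^+)^2$. Combining these bounds with \eqref{eq:layer} and \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:slack}
\Phi(f)-4w\lambda\leq\kappa K+\lambda-\frac K2\Big(\mc E_\omega(s_+)+\mc E_\omega(s_-)+\frac{S}{N^2}\Big).
\end{equation}
This proves the first claim.

For the second, consider any sequence of instances with $K\to\infty$ and $\Phi(f)-4w\lambda\geq(\kappa-o(1))K$. By \eqref{eq:slack} and Proposition \ref{prop:profile}(ii), we have $y_\pm\to y$ in measure and $S=o(N^2)$. As $y$ is unbounded above, there is $c>0$ such that eventually $G(u)-G(u+1)\geq c$ for all $u\leq(\beta+2)N$. Fix $\gamma\in(0,1)$. Each $u\in B_+(t)\triangle B^*(t)$ with $\alpha N\leq u<\beta N$ and $|u+e_+(t)|\geq\gamma N$ contributes at least $c\gamma N$ to the sum in $S$. Hence
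\[
\int_0^1\big|(B_+(t)\triangle B^*(t))\cap[\alpha N,\beta N)\big|\,dt\leq2\gamma N+1+\frac{S}{c\gamma N}.
\]
Since $\gamma$ is arbitrary, the left side is $o(N)$. Therefore
\[
\frac1N\sum_{v\in Q}f(v)=\frac1N\int_0^1\big|B^*(t)\cap[\alpha N,\beta N)\big|\,dt+o(1)\longrightarrow\int_\alpha^\beta\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
Note that $4w\log(1+\lambda)=4w\lambda+O(W)$. For (i), let $\psi=\eta1_Q$ with $|\eta|\leq1$. We have $x-x\log x+\eta x\leq e^\eta\leq1+\eta+\eta^2$ for all $x\geq0$. So replacing $f$ by $\min(f,1)$ lowers the expression in \eqref{eq:MFup} by at most $\eta^2\lambda|Q|$. Take $\delta$ from Lemma \ref{lem:stab}, applied with $\varepsilon/2$, and choose $\eta_0\leq1$ with $2\eta_0(\beta-\alpha)<\min(\delta,\varepsilon)$. For $f:V\to[0,1]$ we then have
\[
\Phi(f)-4w\lambda+\eta\lambda\sum_Qf\leq(\kappa+\eta\varrho+|\eta|\varepsilon/2+o(1))K .
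\]
Indeed, this follows from the lemma if $\Phi(f)-4w\lambda\geq(\kappa-\delta)K$, and from $0\leq f\leq1$ otherwise. This gives (i).

For (ii), let $y_W$ be $y$ truncated at $\pm W/2$. Since $y\in\mc Y$ and $y^+\in L^2$, dominated convergence gives $F(y_W)\to\kappa$ as $W\to\infty$. Let $f(\pm(a+u))$ be the measure of $\{t:-Ny_W(t)\leq u\}$. The sets $B_\pm(t)$ for this $f$ are half-lines with $e_\pm(t)=Ny_W(t)+O(1)$. By \eqref{eq:triples} and \eqref{eq:layer} we get $\Phi(f)-4w\lambda=(F(y_W)+o(1))K$. Now apply \eqref{eq:MFlow}.
\end{proof}

\noindent We pass from weights to sets of size exactly $m$ as follows.

\begin{lemma}\label{lem:free}
Let $U\subset I$ with $|U|\geq p/100$, and let $\mc G$ be a family of subsets of $\Z_p\setminus U$. The number of $m$-sets $A$ with $A\setminus U\in\mc G$ is at most an absolute constant times
\[
\binom nm(1+\lambda)^{|U|-n}\,\wt(\mc G).
\]
It is at least $e^{-o(K)}$ times this quantity if $n-|U|=O(N)$ and all members of $\mc G$ have size $O(K)$.
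\end{lemma}

\begin{proof}
For $B\in\mc G$ we have
\[
\binom{|U|}{m-|B|}=\binom nm(1+\lambda)^{|U|-n}\lambda^{|B|}\,\frac{\PP(\mathrm{Bin}(|U|,q)=m-|B|)}{\PP(\mathrm{Bin}(n,q)=m)} .
\]
By Stirling's formula the denominator has order $m^{-1/2}$ and the numerator is $O(m^{-1/2})$. Under the additional hypotheses $m-|B|-q|U|=O(K)$, so the numerator is at least of order $m^{-1/2}e^{-O(K^2/m)}$. Finally $K^2/m=o(K)$.
\end{proof}

\subsection{From sets close to the middle third to arbitrary sets}\label{sub:tail}
For $A\subset\Z_p$ define
\[
\nu_A(t)=|\{x\in A:d(x)>tN\}|,\qquad R(A)=\sup_{t>0}\ t\,\min\big(\nu_A(t)/K,\,1\big).
\]
If $R(A)\leq R$, then $\nu_A(t)\leq KR/t$ for all $t\geq R$; the case $t=R$ follows by right-continuity. For $\delta>0$ let $\mc D_\delta$ be the family of $A\in\SF(p,m)$ with $|A\setminus I|\leq2\delta m$.

\begin{proposition}\label{prop:tail}
There are absolute constants $\delta>0$ and $R_0\geq1$ such that only $o\big(\binom nm\big)$ sets $A\in\mc D_\delta$ have $R(A)>R_0$.
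\end{proposition}

\noindent We use the standard bound
\begin{equation}\label{eq:binom}
\sum_{j\leq k}\binom hj\lambda^j\leq\Big(\frac{e\lambda h'}k\Big)^k\qquad(h\leq h',\ 0<k\leq\lambda h')
\end{equation}
and two further lemmas.

\begin{lemma}\label{lem:far}
Let $W\geq R\geq1$. The family of sets $\{x\in A:d(x)>WN\}$, where $R(A)\leq R$, has weight at most $\exp\big(2K\frac RW\log\frac{16eW^2}R\big)$.
\end{lemma}

\begin{proof}
For $j\geq0$, at most $2^{j+2}WN$ points satisfy $2^jWN<d(x)\leq2^{j+1}WN$, and at most $k_j=KR/(2^jW)$ of them lie in $A$. By \eqref{eq:binom} the weight is at most $\prod_{j\geq0}(e4^{j+1}W^2/R)^{k_j}$, which equals the stated bound.
\end{proof}

\noindent The second lemma is a form of Kahn's bound for independent sets \cite{Kahn}.

\begin{lemma}\label{lem:kahn}
Suppose that a bipartite graph has parts $Y$ and $Z$, with all degrees equal to $k\geq1$ in $Y$ and at most $k$ in $Z$. Then its independent sets have total weight at most $(1+\lambda)^{|Z|}2^{|Y|/k}$.
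\end{lemma}

\begin{proof}
Take a $q$-random subset of $Z$. For $x\in Y$, let $g_x=1+\lambda$ if this subset contains no neighbour of $x$, and $g_x=1$ otherwise. The weight in question is $(1+\lambda)^{|Z|}\,\E\prod_xg_x$. Each point of $Z$ affects at most $k$ factors, so Finner's generalization of H\"older's inequality \cite{Finner} gives $\E\prod_xg_x\leq\prod_x(\E g_x^k)^{1/k}$. Since $(1-q)(1+\lambda)=1$, we have $\E g_x^k\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $\gamma=1/4800$. Choose $\theta\in(0,1)$ with $\theta\log(2e/\theta)+\theta\leq\gamma/4$, and put $\delta=\theta/200$. Choose $R_0\geq1$ so that $2\log(16eR)\leq\theta R$ and $\gamma\theta R\geq700$ for all $R\geq R_0$. We show that for $R\geq R_0$ the number of $A\in\mc D_\delta$ with $R/2<R(A)\leq R$ is
\begin{equation}\label{eq:dyadic}
O\Big(\binom nme^{-\gamma RK/4}\Big).
\end{equation}
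Summing over $R=2^jR_0$ then proves the proposition.

Split $A\setminus I$ into three parts $A_1,A_2,A_3$. The set $A_1$ consists of the elements with $d(x)>RN$. Among the other elements of $A\setminus I$, the set $A_2$ consists of the $h=\lfloor\theta RK\rfloor$ farthest from $I$, or of all of them if there are fewer. The set $A_3$ is what remains. By Lemma \ref{lem:far} and \eqref{eq:binom}, the choices for $(A_1,A_2)$ have total weight at most
\begin{equation}\label{eq:A12}
e^{\theta RK}(2e/\theta)^{\theta RK}\leq e^{\gamma RK/4}.
\end{equation}

\emph{Case 1: $|A_2|<h$, or some $x\in A_2$ has $d(x)\leq\gamma RN$.} Then $d(x)\leq\gamma RN$ on $A_3$, so the choices for $A_3$ have weight at most $e^{2\gamma RK}$. Fix $A\setminus I$. Since $R(A)>R/2$, there are $t>R/2$ and $k=\lceil KR/(2t)\rceil\leq2K$ elements $x\in A$ with $d(x)>tN$. Join two points of $I$ if their difference is $\pm x$ for one of these elements. Then $A\cap I$ is independent in this graph, and the degrees are at most $4K$. Each of the elements $x$ gives at least $d(x)-1$ edges, so there are at least $(k/2)(tN-1)\geq RKN/6$ edges.

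Divide $I$ into ten intervals of nearly equal length. One of them, $U$, meets at most a fifth of the edges, so $I\setminus U$ spans at least $RKN/8$ edges. In a $q$-random subset of $I\setminus U$, the expected number of edges is $\mu\geq RK/32$. The expected number of ordered pairs of edges that meet or coincide is at most $\mu(1+8Kq)\leq9\mu$. By Janson's inequality \cite[Theorem 2.14]{JLR}, this random set is independent with probability at most $e^{-\mu/18}\leq e^{-8\gamma RK}$. By Lemma \ref{lem:free}, the number of sets $A$ with the given $A\setminus I$ is therefore $O\big(\binom nm\lambda^{|A\setminus I|}e^{-8\gamma RK}\big)$. Summing over $A\setminus I$ gives \eqref{eq:dyadic} in this case.

\emph{Case 2: $|A_2|=h$, and $d(x)>\gamma RN$ on $A_2$.} From $h\leq2\delta m$ we get $RN\leq p/100$. Fix $A_1$ and $A_2$. By the pigeonhole principle there is a set $D\subset A_2$, on one side of $I$, whose distances to $I$ lie in an interval of length $\gamma RN/10$, and with $|D|\geq\gamma h/22\geq30K$. By symmetry we may assume that $D\subset\{a-j:r\leq j\leq1.1r\}$, where $r=\min_{x\in D}d(x)>\gamma RN$. Put
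\[
Y=\{a+u:-r\leq u<2r\},\qquad Z=\{-(a+v):-r-1\leq v<3r\},
\]
and $U=I\setminus(Y\cup Z)$. The sets $Y$ and $Z$ are disjoint, $|U|=n-5r$, and $Y+D\subset Z$. Join each $x\in Y$ to the points of $x+D$.

Since $d(x)\leq r$ on $A_3$, the set $A\setminus(A_1\cup A_2\cup U)$ lies in $Y\cup Z$. It is independent in this graph because $A$ is sum-free and $D\subset A$. By Lemmas \ref{lem:kahn} and \ref{lem:free}, the number of choices for $A$ is at most a constant times $\binom nm\lambda^{|A_1|+|A_2|}$ times
\[
(1+\lambda)^{(4r+1)-5r}\,2^{3r/|D|}\leq e^{-\lambda r/2}\leq e^{-\gamma RK/2}.
\]
Together with \eqref{eq:A12}, this gives \eqref{eq:dyadic}.
\end{proof}

\noindent To reach the family $\mc D_\delta$ we use the following result \cite[Theorem 4.1]{ABMS1}, which we state for hypergraphs of prime order.

\begin{theorem}\label{thm:ABMS}
Let $\mc H_p$ be a $3$-uniform hypergraph on $p$ vertices with $\Theta(p^2)$ edges and bounded pair degrees. Let $\mc B_p$ be a family of vertex sets whose largest member has size $b_p\geq p/3$. Suppose that for each $\gamma>0$ there is $\beta>0$ such that every set $A$ of at least $(\frac13-\beta)p$ vertices either spans at least $\beta e(\mc H_p)$ edges, or satisfies $|A\setminus B|\leq\gamma p$ for some $B\in\mc B_p$. Then for each $\delta>0$ there are $C,c>0$ such that, for $m\geq C\sqrt p$ and $p$ large, at most $(2^{-cm}+\delta^m|\mc B_p|)\binom{b_p}m$ independent $m$-sets $A$ have $|A\setminus B|\geq\delta m$ for all $B\in\mc B_p$.
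\end{theorem}

\begin{corollary}\label{cor:rough}
For each $\delta\in(0,1)$, all but $o\big(\binom nm\big)$ sets in $\SF(p,m)$ have a dilate in $\mc D_\delta$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:ABMS} to the hypergraph of Schur triples of distinct elements, with $\mc B_p$ the family of dilates of $I\cup\{a-1\}$. Two known results give its hypothesis. By Green's removal lemma \cite{GreenReg}, a subset of $\Z_p$ with $o(p^2)$ Schur triples becomes sum-free after $o(p)$ deletions. By Lev's theorem \cite{Lev}, a sum-free set $A\subset\Z_p$ with $|A|>0.33p$ has a dilate contained in $\{|A|,\dots,p-|A|\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The claims about $\rho$ and $\kappa$ are in Proposition \ref{prop:profile}. Take $\delta$ and $R_0$ from Proposition \ref{prop:tail}, and let $\mc D^0=\{A\in\mc D_\delta:R(A)\leq R_0\}$. Fix $W\geq R_0$. We apply Lemma \ref{lem:far} to $A\setminus J$, and Lemma \ref{lem:free} with $U=J\setminus V$ to each possible set $A\setminus U$. For every $\psi:V\to[-1,1]$ this gives
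\begin{equation}\label{eq:master}
\sum_{A\in\mc D^0}\ \prod_{v\in A\cap V}e^{\psi(v)}=O\Big(\binom nme^{\varepsilon_WK}(1+\lambda)^{-4w}Z_\psi\Big),
\end{equation}
where $\varepsilon_W=\frac{2R_0}W\log\frac{16eW^2}{R_0}$ tends to $0$ as $W\to\infty$. By Proposition \ref{prop:window}(i) with $\eta=0$, we get $|\mc D^0|\leq\binom nme^{(\kappa+o(1))K}$. The upper bound now follows from Proposition \ref{prop:tail} and Corollary \ref{cor:rough}.

For the lower bound, fix $\varepsilon\in(0,1)$ and a large $W$. The subsets of $V$ of size greater than $CK$ have weight at most $2^{-CK}(1+2\lambda)^{6w}$, which is less than $\frac12\leq\frac12Z_0$ if $C=C(W)$ is large. So Proposition \ref{prop:window}(ii) and Lemma \ref{lem:free} show that $J$ contains at least $\binom nme^{(\kappa-\varepsilon-o(1))K}$ sum-free $m$-sets.

It remains to see that different dilates of $J$ share few of these sets. Following Candela and de Roton \cite[Section 2.1]{CR}, we control the dilation through the Fourier coefficients $\widehat{1_J}(u)=\frac1p\sum_{x\in J}e^{2\pi iux/p}$. These satisfy $|\widehat{1_J}(u)|\leq1/(2|u|)$ for $0<|u|<p/2$. On the other hand $|\widehat{1_J}(1)|\to\sqrt3/(2\pi)>0.275$. For $u\neq0,\pm1$ it follows that
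\[
|J\,\triangle\,u\cdot J|\geq p\,\big|\widehat{1_J}(1)-\widehat{1_J}(u)\big|\geq p/40,
\]
and so $|J\cap u\cdot J|\leq n-p/100$. Any two of the dilates $u\cdot J$ with $1\leq u\leq(p-1)/2$ therefore have at most $e^{-m/40}\binom nm$ common $m$-subsets. Hence
\[
|\SF(p,m)|\geq\binom nm\Big(\frac{p-1}2\,e^{(\kappa-\varepsilon-o(1))K}-p^2e^{-m/40}\Big).
\]
Since $m\geq\sqrt p$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Application to the shape of a typical sum-free set}\label{sec:shape}

\noindent The limit shape follows from \eqref{eq:master} with a non-zero $\psi$.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By Corollary \ref{cor:rough}, Proposition \ref{prop:tail} and Theorem \ref{thm:count}, for all but $o(|\SF(p,m)|)$ sets $A$ every dilate $A'$ as in the statement lies in $\mc D^0$. This gives (ii).

For (i), let $\mc X$ be the family of $A\in\mc D^0$ with $\big||A\cap Q|-\varrho K\big|>\varepsilon K$. Take $\eta_0$ from Proposition \ref{prop:window}(i), applied with $\varepsilon/2$. Then choose $W$ so large that $\varepsilon_W\leq\eta_0\varepsilon/4$. By \eqref{eq:master} with $\psi=\pm\eta_01_Q$ and Markov's inequality,
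\[
|\mc X|\leq\binom nm\exp\big((\kappa-\eta_0\varepsilon/4+o(1))K\big).
\]
By Theorem \ref{thm:count}, only $o(|\SF(p,m)|)$ sets have a dilate in $\mc X$. Since $-A'$ is also a dilate of $A$ in $\mc D^0$, this covers both $Q$ and $-Q$.
\end{proof}

\begin{corollary}\label{cor:outside}
Almost every $A\in\SF(p,m)$ satisfies
\[
\min_{u\neq0}|u\cdot A\setminus I|=\Big(\frac23\int_{-\infty}^0\rho+o(1)\Big)\frac pm .
\]
In particular, almost no member of $\SF(p,m)$ is contained in a sum-free set of maximum size.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{thm:shape}(i) with $\alpha=-t$ and $\beta=0$, apply (ii) with the same $t$, and let $t\to\infty$. By Lev's theorem, a sum-free set of maximum size has a dilate with at most two elements outside $I$. Since $\rho>0$ and $p/m\to\infty$, the second claim follows.
\end{proof}

\begin{remark}
Theorem \ref{thm:count} leaves a factor $e^{o(p/m)}$ undetermined. An asymptotic formula for $|\SF(p,m)|$ would require a finer version of Proposition \ref{prop:MF}, which we do not attempt here.
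\end{remark}

\begin{thebibliography}{99}

\bibitem{ABMS1} N. Alon, J. Balogh, R. Morris and W. Samotij, \emph{Counting sum-free sets in Abelian groups}, Israel J. Math. \textbf{199} (2014), 309--344. Numbering as in arXiv:1201.6654.

\bibitem{ABMS2} N. Alon, J. Balogh, R. Morris and W. Samotij, \emph{A refinement of the Cameron--Erd\H{o}s conjecture}, Proc. Lond. Math. Soc. \textbf{108} (2014), 44--72.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Random sum-free subsets of Abelian groups}, Israel J. Math. \textbf{199} (2014), 651--685.

\bibitem{CE} P. J. Cameron and P. Erd\H{o}s, \emph{On the number of sets of integers with various properties}, in: Number Theory (Banff, 1988), de Gruyter, 1990, 61--79.

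\bibitem{CR} P. Candela and A. de Roton, \emph{On sets with small sumset in the circle}, Q. J. Math. \textbf{70} (2019), 49--69.

\bibitem{Finner} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GreenCE} B. Green, \emph{The Cameron--Erd\H{o}s conjecture}, Bull. London Math. Soc. \textbf{36} (2004), 769--778.

\bibitem{GreenReg} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{Counting sumsets and sum-free sets modulo a prime}, Studia Sci. Math. Hungar. \textbf{41} (2004), 285--293.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JPPS1} M. Jenssen, W. Perkins, A. Potukuchi and M. Simkin, \emph{Non-existence probabilities and lower tails in the critical regime via Belief Propagation}, arXiv:2604.04652.

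\bibitem{JPPS2} M. Jenssen, W. Perkins, A. Potukuchi and M. Simkin, \emph{The replica symmetric solution for hypergraph independent sets in the critical regime}, arXiv:2610.10433.

\bibitem{Kahn} J. Kahn, \emph{An entropy approach to the hard-core model on bipartite graphs}, Combin. Probab. Comput. \textbf{10} (2001), 219--237.

\bibitem{KS} G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.

\bibitem{Lev} V. F. Lev, \emph{Large sum-free sets in $\Z/p\Z$}, Israel J. Math. \textbf{154} (2006), 221--233.

\bibitem{LS} V. F. Lev and T. Schoen, \emph{Cameron--Erd\H{o}s modulo a prime}, Finite Fields Appl. \textbf{8} (2002), 108--119.

\bibitem{Rad} J. Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

\bibitem{Sap03} A. A. Sapozhenko, \emph{The Cameron--Erd\H{o}s conjecture}, Dokl. Akad. Nauk \textbf{393} (2003), 749--752.

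\bibitem{Sap09} A. A. Sapozhenko, \emph{Solution of the Cameron--Erd\H{o}s problem for groups of prime order}, Comput. Math. Math. Phys. \textbf{49} (2009), 1435--1441.

\bibitem{Spencer} J. Spencer, \emph{Asymptotic packing via a branching process}, Random Structures Algorithms \textbf{7} (1995), 167--172.

\end{thebibliography}

\end{document}
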